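\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fi}{F_\infty}
\newcommand{\Oi}{O_\infty}
\newcommand{\Vi}{V_\infty}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\G}{\Gamma}
\newcommand{\fa}{\mathfrak{a}}
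\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oo}{{\circ\circ}}
\newcommand{\rat}{{\mathrm{rat}}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Divisor class groups of Drinfeld modular varieties]{Divisor class groups of Drinfeld modular varieties and Ogg's conjecture in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G09, 11G18, 14C22}
\keywords{Drinfeld modular variety; divisor class group; rational torsion; invariant measures}

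\begin{abstract}
We prove that the Satake compactification of a Drinfeld modular variety of rank $r\geq 3$, over any global function field, has a finitely generated divisor class group of rank one. For the varieties $X_0^r(\fn)$ over $\F_q(T)$ we give a presentation of the whole class group at every level and find its rational subgroup. The rational torsion modulo the cuspidal group is cyclic of explicit order, and need not be trivial. This answers a question of Papikian and Wei on the analogue of Mazur's theorem in higher rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Ogg \cite{Ogg} conjectured, and Mazur \cite{Mazur} proved, that every rational torsion divisor class on the modular curve $X_0(p)$ is supported on the cusps. For Drinfeld modular curves of prime level, the cuspidal group was computed by Gekeler \cite{GekDelta}, and the analogue of Mazur's theorem is due to P\'al \cite{Pal}. For composite levels see \cite{PW2}, \cite{Ho}, and the survey \cite{AHP}.

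Work in higher rank has concentrated on the divisors supported on the boundary. Kapranov \cite{Kapranov} proved an analogue of the Manin--Drinfeld theorem, and Gekeler \cite{GekVII} computed the orders of discriminant forms along the boundary over general base rings. Papikian and Wei \cite{PW} studied the cuspidal group of $X_0^r(\fn)$ for square-free $\fn$. They asked whether at prime level it accounts for all the rational torsion, and noted that the Eisenstein ideal does not seem to be available for this problem.

In this paper we compute the group of \emph{all} divisor classes on $X_0^r(\fn)$, for every $r\geq 3$ and every $\fn$. No prime is inverted, not even the characteristic.

\subsection{Notation}
\begin{itemize}
\item $F$ is a global function field with constant field $\F_q$ of characteristic $p$, and $A$ is the ring of functions regular away from a place $\infty$. The norm of a fractional ideal $\fa$ is $|\fa|$.
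\item $\Fi$ is the completion at $\infty$, with ring of integers $\Oi$, uniformizer $\pi$, and residue field of order $Q=|\pi|^{-1}$. Its completed algebraic closure is $\Ci$.
\item $r\geq 3$. The spaces $V=F^r$ and $\Vi=\Fi^r$ consist of row vectors, $\PP$ is the space of lines in $\Vi$, and $L\subset V$ is a fixed $A$-lattice.
\item $\widetilde\Omega$ is the space of injective $\Fi$-linear maps $z:\Vi\to\Ci$, with the action $(\gamma z)(x)=z(x\gamma)$, and $\Omega=\widetilde\Omega/\Ci^\times$. We regard $x\in\Vi$ as the linear function $z\mapsto z(x)$.
\item $\G(\fn)=\ker(\GL(L)\to\GL(L/\fn L))$ for $0\neq\fn\subsetneq A$. A congruence subgroup is a group $\G$ with $\G(\fn)\subset\G\subset\GL(L)$ for some $\fn$.
\item $Y_\G$ is the affine variety $\G\backslash\Omega$ over $\Ci$, and $X_\G$ is its Satake compactification, a normal projective variety. The \emph{cusps} are the components of $X_\G-Y_\G$. They are divisors, indexed by the $\G$-orbits of hyperplanes in $V$; see \cite{Kapranov}, \cite{BBP}, \cite{GekVII}.
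\item $\Cl$ denotes the Weil divisor class group.
\item For a locally profinite space $S$, $C(S,R)$ is the group of locally constant $R$-valued functions with compact support, and $\cD(S,R)=\Hom(C(S,\Z),R)$ is the group of $R$-valued \emph{measures}.
\end{itemize}

\subsection{Main results}
In Section \ref{sNorms} we show that every divisor on $\Omega$ has a global equation. Through Gekeler's description of $\cO(\Omega)^\times$, a divisor on $Y_\G$ then has a class in $H^1(\G,\cD(\PP,\Z))$. In Section \ref{sMeasures} we control the torsion of this group by lifting invariant measures from $\F_\ell$ to characteristic zero, for every prime $\ell$. In Section \ref{sFinite} we use a positivity property and the mean ergodic theorem to show that the class of an algebraic divisor is torsion. This gives:

\begin{thm}\label{thmA}
Let $\G$ be a congruence subgroup. Then $\Cl(Y_\G)$ is finite, and $\Cl(X_\G)$ is finitely generated of rank one. If $\G=\G(\fn)$, then $\Cl(Y_\G)$ is annihilated by $Q-1$.
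\end{thm}

In Section \ref{sHecke} we take $A=\F_q[T]$ and $L=A^r$. Let $\G_0^r(\fn)$ be the group of matrices whose first column is congruent to $(*,0,\dots,0)^t$ modulo $\fn$, and let $Y_0^r(\fn)\subset X_0^r(\fn)$ be the associated varieties. Write $\phi_T=T+g_1\tau+\dots+g_r\tau^r$ for the Drinfeld module with lattice $z(L)$. Then $X_0^r(1)=\Proj\Ci[g_1,\dots,g_r]$. Let $\omega$ be the pullback to $X_0^r(\fn)$ of the divisor $g_1=0$.

We call a divisor class \emph{rational} if it is fixed by $\mathrm{Aut}(\Ci/F)$, and \emph{cuspidal} if it contains a divisor supported on the cusps. Let $\Cl^\rat$ be the group of rational classes, $\cT^r(\fn)$ its torsion subgroup, and $\cC^r(\fn)$ the group of cuspidal torsion classes.

\begin{thm}\label{thmB}
Let $\fn\in\F_q[T]$ have distinct prime divisors $\fp_1,\dots,\fp_s$, with $s\geq1$ and arbitrary multiplicities. Put
$$\kappa=\gcd(r,\deg\fp_1,\dots,\deg\fp_s),\qquad w=\frac{q^\kappa-1}{q-1}.$$
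\begin{enumerate}
\item $\Cl^\rat(X_0^r(\fn))$ is generated by $\omega$ and the cusps, and
$$\Cl(X_0^r(\fn))/\Cl^\rat(X_0^r(\fn))\cong\bigoplus_{i=1}^s\Z\Big/\frac{|\fp_i|-1}{q-1}\Z .$$
\item A rational class is cuspidal if and only if its restriction to $Y_0^r(\fn)$ is Cartier.
\item $\cT^r(\fn)/\cC^r(\fn)$ is cyclic of order $\gcd(w,\kappa r^{s-1})$.
\end{enumerate}
\end{thm}

Generators and a complete set of relations for $\Cl(X_0^r(\fn))$ are given in Theorem \ref{thmPres}. At prime level we obtain:

\begin{cor}\label{corC}
Let $\fp$ be prime and $\kappa=\gcd(r,\deg\fp)$. The groups $\cC^r(\fp)$ and $\cT^r(\fp)$ are cyclic, and
$$\#\cC^r(\fp)=\frac{|\fp|-1}{q^\kappa-1},\qquad
\#\cT^r(\fp)=\frac{|\fp|-1}{q^\kappa-1}\cdot\gcd\Big(\kappa,\frac{q^\kappa-1}{q-1}\Big).$$
\end{cor}

Thus the analogue of Mazur's theorem holds exactly when $\kappa$ is prime to $(q^\kappa-1)/(q-1)$. For $q=4$ and $r=\deg\fp=3$, the cuspidal group is trivial, while $\cT^r(\fp)\cong\Z/3\Z$.

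\subsection{Some remarks on earlier work}
The question in \cite{PW} is phrased in terms of $\Pic^0$. Since the cuspidal group is defined there by Weil divisors, we read this as the group of Weil classes of degree zero. The connected Picard variety is trivial by Theorem \ref{thmA}, and every rational line bundle is cuspidal by Theorem \ref{thmB}(2).

Our order for $\cC^r(\fp)$ differs from the one in \cite[Theorem 1.2]{PW}, where the difference of the two cusps is asserted to have order $(|\fp|^{r-1}-1)/(q^\kappa-1)$. For $r\geq3$ that statement needs a correction: the cusps have different degrees, and their difference has infinite order. One can see this directly for $\fp=T$. The factorization
$$\phi_T=(T+b\tau)(1+a_1\tau+\dots+a_{r-1}\tau^{r-1})$$
identifies $X_0^r(T)$ with the weighted projective space $\Proj\Ci[b,a_1,\dots,a_{r-1}]$. Its class group is $\Z$, and the cusps $b=0$ and $a_{r-1}=0$ have classes $1$ and $(q^{r-1}-1)/(q-1)$. The degree used in \cite[\S7]{PW} omits the residue degrees of the cusps. The results of \cite{PW} on Fourier coefficients and on roots of modular units are not affected.

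For principal congruence subgroups we only bound the exponent of $\Cl(Y_\G)$; we do not determine the group. Sources of the methods are indicated where they are used.

\section{Norms and line bundles on $\Omega$}\label{sNorms}

\subsection{Boxes and measures}
The letters $M,N$ denote $\Oi$-lattices, and $\|\cdot\|_M$ is the $Q^\Z$-valued norm with unit ball $M$. A \emph{box} is a set $M-M'$ with $M'\subset M$ of index $Q$. A \emph{diamond} is a pair $M^-\subset M^+$ with $M^+/M^-\cong(\Oi/\pi)^2$. It has $Q+1$ intermediate lattices $M$, and for each of them, say $M_1$, there is a partition
\begin{equation}\label{eqPart}
M^+-M_1=\bigsqcup_{M\neq M_1}(M-M^-).
\end{equation}

\begin{lem}\label{lemBox}
A function from the set of boxes to an abelian group which is additive for the partitions \eqref{eqPart} extends uniquely to a measure on $(\Vi-0)/\Oi^\times$. If it is invariant under homotheties, it descends to a measure on $\PP$.
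\end{lem}

\begin{proof}
For a nonzero linear form $\xi$ on $\Vi$, the open set $\{|\xi|=1\}/\Oi^\times$ is the affine space $\{\xi=1\}$. The boxes contained in this chart are exactly the cosets of lattices in $\ker\xi$, and \eqref{eqPart} is the subdivision into cosets of a sublattice of index $Q$. So we get a measure on each chart. The charts cover the space, and any compact open subset of an overlap is a disjoint union of boxes. Hence the measures glue.
\end{proof}

For a function $\vp$ on lattices put
$$\square\vp(M^-,M^+)=\sum_{M^-\subsetneq M\subsetneq M^+}\vp(M)-\vp(M^+)-Q\vp(M^-).$$
If $\square\vp=0$ and $\vp(\pi M)-\vp(M)$ is constant, then $(M-M')\mapsto\vp(M')-\vp(M)$ defines a measure $d\vp$ on $\PP$, by the lemma.

\subsection{Supremum norms}
Let $\|z\|$ be the maximum of $|z(x)|$ over $x\in\Oi^r$. The space $\Omega$ is exhausted by the affinoids
$$\Omega_n=\{z: |z(x)|\geq Q^{-n}\|z\|\text{ for all primitive }x\in\Oi^r\}.$$
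The set $\Omega_n$ is the preimage of the ball of radius $n$ in the Bruhat--Tits building. Polynomials in the ratios $x/x'$ of nonzero vectors of $\Vi$ are dense in $\cO(\Omega_n)$.

Let $f\neq0$ be holomorphic on $\widetilde\Omega$ and homogeneous of degree $d$. Let $|f|_M$ be its supremum on the set of $z$ with $|z(\cdot)|=\|\cdot\|_M$. This norm is multiplicative, and on polynomials it is the Gauss norm for a basis of $M$. Put $\vp_f(M)=\log_Q|f|_M$, so that $\vp_f(\pi M)=\vp_f(M)+d$.

For a subspace $W\subset\pi^{-1}M/M$ let $M_W$ be its preimage. Put
$$\lambda_W(f;M)=d+\big(\vp_f(M_W)-\vp_f(M)\big)+\sum_{l\not\subset W}\big(\vp_f(M_l)-\vp_f(M)\big),$$
where $l$ runs over the lines of $\pi^{-1}M/M$ not contained in $W$. If $\dim W=2$, then
\begin{equation}\label{eqSq}
\square\vp_f(M,M_W)=\lambda_0(f;M)-\lambda_W(f;M).
\end{equation}

\begin{lem}\label{lemPos}
We have $\lambda_W(f;M)\geq0$, with equality if $f$ is invertible. Equality also holds for $f\in\cO(\Omega_n)^\times$ when $n$ is large in terms of $M$.
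\end{lem}

\begin{proof}
The quantity $\lambda_W$ turns products into sums, and it vanishes on nonzero $x\in\Vi$. By density we may assume that $f$ is a homogeneous polynomial with $|f|_M=1$. Identify $\pi^{-1}M/M$ with $M/\pi M$, and let $o_W$ be the order of the reduction $\bar f$ with respect to the ideal generated by $W$. In a basis adapted to $W$ one sees that $\vp_f(M_W)\geq-o_W$. The product $\prod_{l\not\subset W}l^{o_l}$ divides $\bar f$, and the quotient still has order $o_W$. Hence $o_W+\sum_{l\not\subset W}o_l\leq d$, which gives the inequality. For a unit, apply it to $f$ and $1/f$.
\end{proof}

Let $\mathcal G$ be the group of invertible homogeneous holomorphic functions on $\widetilde\Omega$. For $u\in\mathcal G$ we have $\square\vp_u=0$, so $\mu_u=d\vp_u$ is a measure on $\PP$. For $u=x$ it is the Dirac measure at $\Fi x$. Gekeler \cite{GekInv} proved that $\cO(\Omega)^\times/\Ci^\times$ is the group of integral measures of total mass zero. Equivalently, the equivariant sequence
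\begin{equation}\label{eqGek}
1\longrightarrow\Ci^\times\longrightarrow\mathcal G\xrightarrow{\ u\mapsto\mu_u\ }\cD(\PP,\Z)\longrightarrow0
\end{equation}
is exact. We also use from \cite[\S1]{GekInv} that if $u$ is invertible above a closed simplex of the building, then $\log|u|$ is the pullback of an affine function on that simplex.

\subsection{The Picard group of $\Omega$}
Junger \cite{Junger} proved that $\Pic(\Omega)=0$ over $p$-adic fields, by an argument which uses the logarithm. We keep his outline, based on the geometry of \cite{SS}, and replace the steps that depend on the characteristic. A related passage from additive to multiplicative cohomology is studied in \cite{KST}. Let $\cO^\oo$ be the sheaf of functions of supremum norm $<1$, and put $\cQ=\cO^\times/(1+\cO^\oo)$.

\begin{lem}\label{lemMult}
Let $S$ be a reduced affinoid over a complete extension of $\Ci$. If $\cO^\oo$ is acyclic on $S$, then $H^1(S,1+\cO^\oo)=0$.
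\end{lem}

\begin{proof}
A class is given by a line bundle $\cL$ with generators $e_i$ on a finite affinoid covering, such that $|e_i/e_j-1|\leq|\varpi|<1$ for some $\varpi\in\Ci^\times$. The sheaves $\cO^\oo e_i$ glue to a subsheaf $\cL^\oo$. The quotient $\cL^\oo/\varpi\cL^\oo\cong\cO^\oo/\varpi\cO^\oo$ is acyclic, so $\varpi$ acts surjectively on $H^1(S,\cL^\oo)$.

Since $\cL$ is a direct summand of some $\cO^n$, multiplication by a power of $\varpi$ on $\cL^\oo$ factors through $(\cO^\oo)^n$. Hence $H^1(S,\cL^\oo)=0$. Splitting the cocycle $e_i-e_j$ gives a global section $e$ with $e/e_i\in1+\cO^\oo$ for all $i$.
\end{proof}

\begin{prop}\label{propPic}
Every line bundle on $\Omega$ is trivial.
\end{prop}

\begin{proof}
\emph{Step 1.} Call a product of closed unit discs and unit circles \emph{elementary}. We use two results of van der Put \cite[\S\S2--3]{vdP}, valid over any complete non-archimedean field. First, constant sheaves and $\cO^\oo$ are acyclic on elementary affinoids. Second, the higher direct images of an overconvergent sheaf under a morphism of affinoids are computed on the fibres over analytic points.

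They imply that $\cQ$ is acyclic on elementary affinoids. Indeed, a disc or circle over a complete field $K\supset\Ci$ has trivial Picard group and cohomological dimension one. By Lemma \ref{lemMult}, $\cQ$ is acyclic there, with global sections $K^\times/(1+K^\oo)$, times $\Z$ for the circle. The sheaf $\cQ$ is overconvergent, and its stalks depend only on the completed residue fields. So its derived direct image under the projection forgetting one factor is $\cQ$ or $\cQ\oplus\Z$, and we conclude by induction.

\emph{Step 2.} We show that $\Pic(\Omega_n)=0$. The set $\Omega_n$ is the intersection of finitely many polydiscs $B_x=\{|z(x)|\geq Q^{-n}\|z\|\}$ in projective space. For finite sets $I$ and $J\neq\emptyset$ of primitive vectors, put $B_I=\bigcap_{x\in I}B_x$ and $U_J=\bigcup_{x\in J}B_x$.

Apply the elementary divisor theorem to the $\Oi$-span of $J$, discard the divisors $\pi^a$ with $a>n$, and rescale the coordinates. This gives
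$$U_J=\{\max_{i\leq t}|z_i|\geq\max_{i>t}|z_i|\},\qquad t\leq\#J.$$
This set is covered by $t$ polydiscs with elementary intersections. Thus, for $\mathcal F=\cO^\oo$ or $\cQ$, the statement
$$H^i(B_I\cap U_J,\mathcal F)=0\quad\text{for all }i\geq\#J$$
holds when $I=\emptyset$. It follows for all $I$ by induction, using the Mayer--Vietoris sequence of $B_I\cap B_x$ and $B_I\cap U_J$. So both sheaves are acyclic on $\Omega_n$, and Lemma \ref{lemMult} gives $\Pic(\Omega_n)=0$.

\emph{Step 3.} If $n>2k$ and $|g|\leq1$ on $\Omega_n$, then $|g(z)-g(z')|\leq Q^{2k-n}$ for $z,z'\in\Omega_k$. To see this, normalize $\|z\|=\|z'\|=1$ and consider the map $(s:t)\mapsto sz+tz'$. The points not mapped to $\Omega$ form a compact set $K\subset\PP^1(\Ci)$. Points at chordal distance at least $Q^{k-n}$ from $K$ are mapped to $\Omega_n$, while $(1:0)$ and $(0:1)$ are at distance at least $Q^{-k}$ from $K$. The estimate now follows from the Mittag-Leffler decomposition on the complement of finitely many open discs of radius $Q^{k-n}$.

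\emph{Step 4.} Given $k$ and $0<\eps<1$, we find $m$ such that every $u\in\cO(\Omega_m)^\times$ satisfies $|u/v-1|\leq\eps$ on $\Omega_k$ for some $v\in\cO(\Omega)^\times$.

Choose $n$ with $Q^{2k-n}\leq\eps$. Choose a finite partition of $\PP$ into images of boxes $B$, fine enough that the image of each box $M-M'$ with $\pi^n\Oi^r\subset M'\subset M\subset\Oi^r$ is a union of parts. By Lemma \ref{lemBox}, these finitely many relations follow from homotheties and finitely many partitions \eqref{eqPart}. If $m$ is large, $\square\vp_u$ vanishes on the diamonds involved, for every $u$, by Lemma \ref{lemPos}.

Pick $x_B\in B$ and put $v=\prod_Bx_B^{d\vp_u(B)}$. Then $\vp_u-\vp_v$ is constant on the lattices between $\pi^n\Oi^r$ and $\Oi^r$. So $v$ has degree zero and $|u/v|$ is constant on $\Omega_n$. After rescaling $v$, Step 3 gives the estimate.

Finally, let $m_k$ be an increasing sequence provided by Step 4 for $\eps=2^{-k}$. A line bundle has generators $f_k$ on $\Omega_{m_k}$. Multiplying them successively by global units, we arrange that $|f_{k+1}/f_k-1|\leq2^{-k}$ on $\Omega_k$. The $f_k$ then converge to a global generator.
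\end{proof}

\section{Invariant measures}\label{sMeasures}

Put $F_{\infty,+}=\pi^\Z(1+\pi\Oi)$ and $F_+=F\cap F_{\infty,+}$. The group $F_+$ acts freely on the set of fractional ideals, with finitely many orbits. We work on
$$\bS=(\Vi-0)/F_{\infty,+}.$$
The group $Z=F^\times/F_+\cong\Fi^\times/F_{\infty,+}$ has order $Q-1$ and acts freely on $\bS$ with quotient $\PP$. Summing test functions over the fibres identifies $\cD(\PP,R)$ with $\cD(\bS,R)^Z$. Invariant measures on $\PP$ for certain cocompact groups were studied by Robertson \cite{Robertson}.

\subsection{Periodic functions}
Let $\cS_n$ be the group of functions $F^n\to\Z$ which are supported on an $A$-lattice and invariant under translation by an $A$-lattice. It is the restricted tensor product of the groups $C(F_v^n,\Z)$, $v\neq\infty$. Let $t\in F^\times$ act by $([t]\Phi)(x)=\Phi(tx)$, and let $\cU$ be the group of $F_+$-coinvariants of $\cS_r$. This is a version of Kubert's universal ordinary distribution \cite{Kubert}, and part (1) of the next lemma corresponds to his freeness theorem.

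Call a congruence subgroup $\G\subset\SL(L)$ \emph{admissible} if its closure in $\prod_v\SL(L_v)$ is a product $\prod K_v$ in which each $K_v$ is generated by elements with a nonzero fixed vector. Since $r\geq3$, elementary matrices and the matrices $\mathrm{diag}(1,\dots,u,u^{-1},\dots,1)$ have fixed vectors. By strong approximation, $\G(\fn)$ and $\G_0^r(\fn)\cap\SL_r(A)$ are therefore admissible.

\begin{lem}\label{lemFree}\hfill
\begin{enumerate}
\item $\cS_n$ is a free $\Z[F_+]$-module.
\item If $\G$ is admissible and $k$ is $\Z$ or a field, then $\cS_r^\G\otimes k\to(\cU\otimes k)^\G$ is surjective.
\item $\dim(\cU\otimes\Q)^{\G(\fn)\times Z}=\#\Pic(A)\cdot\#(L/\fn L)_{\mathrm{prim}}/(q-1)$, where the subscript denotes the primitive vectors.
\end{enumerate}
\end{lem}

\begin{proof}
Use the lattice $L$ if $n=r$, and $A^n$ otherwise. Let $R_v\subset C(F_v^n,\Z)$ have as basis the functions $\one_{\fp_v^jL_v}$, $j\in\Z$. Put $S_{v,j}=\fp_v^jL_v-\fp_v^{j+1}L_v$. Then
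$$C(F_v^n,\Z)/R_v=\bigoplus_jC(S_{v,j},\Z)/\Z.$$
Enumerate the finite sets $\Sigma$ of primes compatibly with inclusion. Taking tensor products gives an exhaustive increasing filtration of $\cS_n$, whose quotient of index $\Sigma$ is
\begin{equation}\label{eqGr}
\bigoplus_\fa\ \bigotimes_{v\in\Sigma}\big(C(S_{v,\ord_v\fa},\Z)/\Z\big).
\end{equation}
Here $\fa$ runs over all fractional ideals. The group $F_+$ permutes the summands freely. This proves (1), and shows that $\cU$ has a filtration with the same description, with $\fa$ taken modulo $F_+$.

Suppose the class of $f$ in $C(S_{v,j},k)/k$ is $K_v$-invariant. Then $\gamma\mapsto\gamma f-f$ is a homomorphism $K_v\to k$ vanishing on every element with a fixed vector, so $f$ is invariant. Hence every invariant element of a graded piece of $\cU\otimes k$ lifts to $\cS_r^\G\otimes k$, and (2) follows by induction along the filtration.

The groups \eqref{eqGr} are also the graded pieces of $\bigoplus_\fa C(\prod_vS_{v,\ord_v\fa},\Z)$. So the dimension in (3) is the number of orbits of $F^\times\times\prod K_v$ on $\bigsqcup_\fa\prod_vS_{v,\ord_v\fa}$, which is the stated number.
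\end{proof}

Until the end of \S\ref{ssAffine}, $k$ is $\Q$ or $\F_\ell$, and $\ell=p$ is allowed. A family in $\cS_n\otimes k$ is \emph{bounded} if it spans a finite-dimensional space. The \emph{content} of $x\in F^n-0$ is the fractional ideal generated by its coordinates.

\begin{lem}\label{lemContent}
Let $n\geq2$, and let $\G'$ be a congruence subgroup of $\SL_n(A)$. Let $c:F^n-0\to k$ be $\G'$-invariant, and suppose that the norm of the content is bounded away from zero on the support of $c$. Then
$$c(x)=\sum_{t\in F_+}\Psi_t(x/t),$$
where $\Psi_t=0$ for small $|t|$, and the $\Psi_t$ lie in a finite-dimensional subspace of $\cS_n\otimes k$ depending only on $\G'$. If $c$ is supported on a lattice, then $\Psi_t=0$ for $t$ outside a fractional ideal.
\end{lem}

\begin{proof}
We may assume that $\G'$ is principal of level $\fn$. By strong approximation, vectors of content $\fa$ which are congruent modulo $\fn\fa$ are $\G'$-equivalent. By induction on $|\fa|$, define a function $c_\fa$ on $\fa A^n/\fn\fa A^n$, extended by zero to $F^n$, as follows. It agrees with $c-\sum_{\fb\supsetneq\fa}c_\fb$ on the vectors of content $\fa$, and it vanishes on the classes containing no such vector. Then $c=\sum c_\fa$. Put $\Psi_t=\sum_\fc[t]c_{t\fc}$, where $\fc$ runs over representatives of the ideals modulo $F_+$.
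\end{proof}

\subsection{Measures on an affine chart}\label{ssAffine}

\begin{prop}\label{propTorus}
Let $n\geq2$. Let $\nu\in\cD(\Fi^n,k)$ be invariant under translation by an $A$-lattice in $F^n$ and under a congruence subgroup of $\SL_n(A)$. There is a bounded family $(\Phi_t)_{t\in F_+}$ in $\cS_n\otimes k$, vanishing for $t$ outside a fractional ideal, such that
$$\nu(f)=\sum_t\sum_{y\in F^n}\Phi_t(y)f(y/t)$$
for all $f\in C(\Fi^n,\Z)$ with $\int f\,dy=0$.
\end{prop}

For such $f$ the inner sum vanishes when $|t|$ is large, so the sum is finite.

\begin{proof}
After rescaling, $\nu$ is a measure on $\T^n$, where $\T=\Fi/A$.

Suppose $p\neq0$ in $k$. We may adjoin the $p$-th roots of unity and project back to $k$ at the end. Then $\nu(f)=\sum_{\xi\neq0}c(\xi)\hat f(\xi)$, where the Fourier coefficients $c$ are supported on a lattice in $F^n$ and are invariant under a congruence subgroup. Expand $c$ by Lemma \ref{lemContent} and apply Poisson summation to each term. This gives the formula, with $\Phi_t$ a multiple of the Fourier transform of $\Psi_t$.

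Now let $k=\F_p$. Choose $\fn$ such that $\nu$ is invariant under $y_j\mapsto y_j+ay_i$ for all $a\in\fn$ and $i\neq j$. Let $\cP_d$ be the span of the products of at most $d$ continuous homomorphisms $\T\to\F_p$. These spaces exhaust $C(\T,\F_p)$, and any product of $d+1$ difference operators kills $\cP_d$.

Single out one coordinate of $\T^n$. For $y\in\T^{n-1}$ put $E_y=\sum_i\fn y_i\subset\T$. The set $\Sigma_d=\{y:\#E_y\leq p^d\}$ is finite and consists of torsion points. We claim that for $g\in\cP_d$ the measure $f\mapsto\nu(f\otimes g)$ on $\T^{n-1}$ is supported on $\Sigma_d$.

Let $y\notin\Sigma_d$. Choose $a_0,\dots,a_d\in\fn A^{n-1}$ such that the elements $a_i\cdot y$ span a group $E$ of order $p^{d+1}$. Choose an open subgroup $O\subset\T$ with $O\cap E=0$ under which $g$ is invariant. Then $C(\T/O,\F_p)$ is a free $\F_p[E]$-module. The norm of $E$ is a product of $(p-1)(d+1)$ difference operators, so it kills $g$. Hence
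$$g=\sum_i\big(g_i(\cdot+a_i\cdot y)-g_i\big),\qquad g_i\in C(\T/O,\F_p).$$
If $f$ is supported close to $y$, invariance under the transvections given by the $a_i$ shows that $\nu(f\otimes g)=0$. This proves the claim. Consequently
\begin{equation}\label{eqSlice}
\nu(f\otimes g)=\sum_yf(y)\nu_y(g)
\end{equation}
for certain measures $\nu_y$ on $\T$. Taking $f$ supported close to $y$ shows that $\nu_y$ is invariant under $E_y$.

The finite submodules of each primary part of $F/A$ form a chain. So $F/A$ has an $\F_p$-basis $\cE$ containing a basis of every finite submodule. Let $\xi_e$, $e\in\cE$, be the coordinate functions. For $\alpha:\cE\to\{0,\dots,p-1\}$ of finite support put
$$X^\alpha=\prod_e(\delta_e-\delta_0)^{\alpha(e)},\qquad b_\alpha=\prod_e\binom{\xi_e}{\alpha(e)},$$
where the first product is a convolution of Dirac measures. Newton's formula reads $g=\sum X^\alpha(g)b_\alpha$ on $F/A$, and for $g\in\cP_d$ only the terms of degree at most $d$ occur.

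Apply the claim to each coordinate in turn. Since $n\geq2$, the restriction of $\nu$ to $\cP_d^{\otimes n}$ depends only on the values of the $n$ arguments on a finite submodule of $F/A$. On any finite submodule, a polynomial function of degree at most $d$ agrees with an element of $\cP_d$. So $c_\alpha=\nu(b_{\alpha_1}\otimes\dots\otimes b_{\alpha_n})$ is well defined, by using such approximations on large finite submodules, and
\begin{equation}\label{eqMono}
\nu=\sum c_\alpha X^{\alpha_1}\otimes\dots\otimes X^{\alpha_n},
\end{equation}
with finitely many terms of each degree.

Suppose $c_\alpha\neq0$, and let $G_i$ be the $A$-module generated by the support of $\alpha_i$. We claim that $\alpha_j(e)=p-1$ whenever $i\neq j$ and $e\in\cE\cap\fn G_i$. Compute $c_\alpha$ by \eqref{eqSlice}, singling out the $j$-th coordinate. If $b_{\alpha_i}(y_i)\neq0$, then $Ay_i\supset G_i$ by the choice of $\cE$, so $\nu_y$ is invariant under $e$. If $\alpha_j(e)<p-1$, then $b_{\alpha_j}$ has the form $b(\cdot+e)-b$ with $b$ polynomial, and all these $\nu_y$ kill it. This would give $c_\alpha=0$.

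Thus $\fn G_i\subset G_j$, and $X^{\alpha_j}$ is invariant under $\fn G_i$, for all $i\neq j$. Write $\sum G_i=\fa^{-1}/A$. The corresponding term of \eqref{eqMono} is then a function on $\fa^{-1}A^n/\fn^2\fa^{-1}A^n$. Each ideal $\fa\subset A$ occurs finitely often. Writing $\fa=t\fc$ as in Lemma \ref{lemContent} and rescaling by $t$ gives the bounded family.
\end{proof}

Write $x=(x_1,x')$. Let $C_0$ be the group of $f\in C(\bS,\Z)$ which are supported in $\{x_1\neq0\}$ and satisfy $\int f(x_1,x')\,dx'=0$ for all $x_1\neq0$. For $f\in C_0$ and $\Phi\in\cS_r\otimes k$ put
$$\langle\Phi,f\rangle=\sum_{x_1\in F^\times}\ \sum_{x'\in F^{r-1}}\Phi(x)f(x).$$
As above, this is a finite sum. It depends only on the class of $\Phi$ in $\cU\otimes k$.

\begin{prop}\label{propPeriodic}
If $\mu\in\cD(\bS,k)$ is invariant under a congruence subgroup, then there is a unique $\Phi\in\cU\otimes k$ with $\mu=\langle\Phi,\cdot\rangle$ on $C_0$.
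\end{prop}

\begin{proof}
The subset $\{x_1\neq0\}$ of $\bS$ consists of $Q-1$ copies of $\Fi^{r-1}$. Proposition \ref{propTorus} gives a function $\Phi$ on $F^\times\times F^{r-1}$ with $\mu=\langle\Phi,\cdot\rangle$ on $C_0$. It is supported on a lattice, and the family $\Phi(x_1,\cdot)$ is bounded. We must make it periodic in $x_1$.

By Lemma \ref{lemFree}(1), write $\cS_1\otimes k=\bigoplus_{t\in F_+}[t]\cB$, and let $\mathrm{pr}$ be the projection to $\cB$. Call $\Phi$ \emph{reduced} if, as a function of $x_2$, it always lies in $\cB$. By boundedness, $\Phi$ is a finite sum $\sum[t]\Phi^{(t)}$ with reduced functions $\Phi^{(t)}$ of the same kind. Replacing $\Phi$ by $\sum\Phi^{(t)}$ does not change the pairing, so we may assume that $\Phi$ is reduced.

Let $g\in C(\Fi^{r-2},\Z)$ have integral zero. For $u=(x_1,x_2)\in F^\times\times F$ put
$$c_g(u)=\sum_{t\in F_+}\sum_{y\in F^{r-2}}\Phi(tu,ty)g(y).$$
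Only those $t$ contribute for which $tu$ lies in a fixed lattice and $|t|$ is bounded in terms of $g$. In particular, the norm of the content is bounded away from zero on the support of $c_g$.

For a small lattice $O\subset\Fi^2$, let $f_{u,O}\in C_0$ be equal to $g(y)$ on $(u+O)\times\Fi^{r-2}$, and to zero outside the image of this set in $\bS$. As $O$ shrinks, only the points with first two coordinates in $F_+u$ survive in $\langle\Phi,f_{u,O}\rangle$. So $c_g(u)=\mu(f_{u,O})$ for all sufficiently small $O$. It follows that $c_g$ extends to a function on $F^2-0$ invariant under a congruence subgroup of $\SL_2(A)$ which does not depend on $g$.

Expand $c_g$ by Lemma \ref{lemContent}. For fixed $x_1\neq0$ the expansion is finite, and we apply $\mathrm{pr}$ in the variable $x_2$. Since $\Phi$ is reduced, we get
\begin{equation}\label{eqRecover}
\sum_y\Phi(x_1,\cdot,y)g(y)=\mathrm{pr}\,c_g(x_1,\cdot)=\sum_t\mathrm{pr}\big(\Psi_t(x_1/t,\cdot/t)\big).
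\end{equation}
The $\Psi_t$ lie in a fixed finite-dimensional space. So only a finite set of $t$, independent of $g$ and $x_1$, contributes on the right. Thus \eqref{eqRecover} is periodic in $x_1$ modulo an ideal independent of $g$. On any given lattice, $g$ can be taken to be the characteristic function of one point, its integral being corrected away from the lattice. Hence $\Phi$ extends to an element of $\cS_r\otimes k$.

Every class in $\cU\otimes k$ has a reduced representative $\Phi$. If $\langle\Phi,\cdot\rangle=0$, then every $c_g$ vanishes, and the first equality in \eqref{eqRecover} gives $\Phi=0$. This proves uniqueness.
\end{proof}

\subsection{Eisenstein measures}
Normalize $dx$ by $\vol(\Oi^r)=1$. Let $\rho:\cS_r\to\Z[1/p]$ be the density, defined by $\rho(\one_{u+L'})=\vol(\Vi/L')^{-1}$. For $f\in C(\bS,\Z)$ put
$$\mu_\Phi(f)=\sum_{0\neq x\in V\cap M}\Phi(x)f(x)-\rho(\Phi)\int_Mf\,dx .$$
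This is independent of $M$ once $M$ is large, because far from the origin $f$ is constant on the cosets of any given $\Oi$-lattice. The map $\Phi\mapsto\mu_\Phi$ is $\GL_r(F)$-equivariant, so it factors through $\cU$. Taking $M=\pi^{-j}(\Oi\times\pi^{-i}\Oi^{r-1})$ with $i,j$ large shows that $\mu_\Phi=\langle\Phi,\cdot\rangle$ on $C_0$. These measures play the role of the Siegel units in the theory of Kubert and Lang \cite{KL}; compare also \cite{GekDist}.

Let $\theta(f)\in\Z/(Q^r-1)$ be the class of $\int_{M-\pi M}f\,dx\in\Z[1/p]$. It does not depend on $M$, so $\theta$ is invariant under $\SL_r(\Fi)$. Summing a geometric series gives
\begin{equation}\label{eqCong}
\mu_\Phi\equiv-\frac{\rho(\Phi)}{Q^r-1}\,\theta\pmod\Z .
\end{equation}
The measure $\theta$ takes a unit as a value. So $\mu_\Phi$ is integral if and only if $\rho(\Phi)\equiv0\pmod{Q^r-1}$.

\begin{lem}\label{lemRest}
Let $R$ be an abelian group. If $\mu\in\cD(\bS,R)$ is invariant under a congruence subgroup and vanishes on $C_0$, then $\mu=c\theta$ for some $c\in R$ with $(Q^r-1)c=0$.
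\end{lem}

\begin{proof}
For $b\in F^{r-1}$ let $u_b(x_1,x')=(x_1,x'+x_1b)$. The measure $u_b\mu-\mu$ vanishes on $\{x_1\neq0\}$. It is invariant under a congruence subgroup, and the translates of this set by that subgroup cover $\bS$. So $u_b\mu=\mu$, and by continuity this holds for all $b\in\Fi^{r-1}$. These matrices, with one nontrivial element from each of the $r-1$ opposite root groups, generate $\SL_r(\Fi)$. So $\mu$ is invariant under this group.

The group $C(\bS,\Z)$ is generated by the images of the sets $x+M$ with $x\in\pi^{-1}M-M$. The sets of volume $Q^i$ form one $\SL_r(\Fi)$-orbit; let $c_i$ be their measure. Subdivision gives $c_{i+1}=Qc_i$, and multiplication by $\pi$ gives $c_{i+r}=c_i$. Take $c=c_0$.
\end{proof}

\begin{thm}\label{thmLift}
Let $\G$ be admissible.
\begin{enumerate}
\item Every element of $\cD(\bS,\Z)^\G$ is $\mu_\Phi$ for some $\Phi\in\cS_r^\G$ with $\rho(\Phi)\equiv0\pmod{Q^r-1}$.
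\item For every prime $\ell$, every element of $\cD(\bS,\frac1\ell\Z/\Z)^\G$ is the reduction modulo $\Z$ of $\mu_\Phi$ for some $\Phi\in\cS_r^\G\otimes\Q$.
\end{enumerate}
In particular, $H^1(\G,\cD(\bS,\Z))$ is torsion-free.
\end{thm}

\begin{proof}
(1) Proposition \ref{propPeriodic} and Lemma \ref{lemRest} give $\mu=\mu_\Phi$ for a unique $\Phi\in\cU\otimes\Q$, which is therefore $\G$-invariant. Since $\langle\Phi,C_0\rangle\subset\Z$, the uniqueness in Proposition \ref{propPeriodic} for each $\F_\ell$ shows that $\Phi\in\cU$. Now use Lemma \ref{lemFree}(2) and \eqref{eqCong}.

(2) In the same way, $\mu\equiv\ell^{-1}\mu_\Phi+c\theta$ for some $\Phi\in\cS_r$ and $c\in\frac1{Q^r-1}\Z/\Z$. For $\gamma\in\G$, the measure $\ell^{-1}\mu_{\gamma\Phi-\Phi}$ is then integral. So the class of $\Phi$ in $\cU/\ell\cU$ is invariant, and by Lemma \ref{lemFree}(2) we may choose $\Phi\in\cS_r^\G$. By \eqref{eqCong}, $c\theta$ is the reduction of a multiple of $\mu_{\one_L}$.

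An element of order $\ell$ in $H^1(\G,\cD(\bS,\Z))$ is the image, under the connecting map, of a measure as in (2). It vanishes because that measure has an invariant rational lift.
\end{proof}

\section{Finiteness of the class group}\label{sFinite}

Let $\G$ be a congruence subgroup. We use three standard facts. The group $\G$ has finite covolume in $\PGL_r(\Fi)$ \cite{Harder}. Its abelianization is finite \cite{Margulis}. Its subgroups of finite index are congruence subgroups \cite{BMS}. Since the groups $\SL_r(A/\fp)$ are perfect and $\Ci^\times$ has no $p$-torsion, the last two facts give
\begin{equation}\label{eqNoChar}
\Hom(\G(\fn),\Ci^\times)=1.
\end{equation}

\subsection{The class of a divisor}
If a non-scalar $\gamma\in\G$ fixes a point of $\Omega$, then the corresponding eigenvalue is not in $\Fi$, so its eigenspace has dimension at most $r/2$. As $r\geq3$, the map $\Omega\to Y_\G$ is unramified in codimension one.

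By Proposition \ref{propPic}, the pullback of a divisor $D$ on $Y_\G$ is the divisor of a meromorphic function $f$ on $\Omega$. The cocycle $\gamma\mapsto\mu_{\gamma f/f}$ defines a homomorphism
$$\mathrm{cl}:\Cl(Y_\G)\longrightarrow H^1(\G,\cD(\PP,\Z)).$$

\begin{lem}\label{lemAlg}
A $\G$-invariant meromorphic function on $\Omega$ whose divisor comes from an algebraic divisor on $Y_\G$ is a rational function on $Y_\G$.
\end{lem}

\begin{proof}
Multiplying by a regular function, we may assume that the function $f$ is holomorphic. On an irreducible algebraic curve in $Y_\G$, it either vanishes or has finitely many zeros. So it is algebraic on the normalization of the curve, since an invertible function on a punctured disc is meromorphic at the centre \cite{FvdP}.

Choose a finite map $Y_\G\to\mathbb A^{r-1}$ which is \'etale over the origin. For $b\in\cO(Y_\G)$, the entire function $\mathrm{Tr}(bf)$ is a polynomial on each line through the origin. Since $\Ci$ is uncountable, there is a line on which none of its nonzero homogeneous components vanishes identically. So $\mathrm{Tr}(bf)$ is a polynomial. The trace form is generically nondegenerate, hence $f$ is rational.
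\end{proof}

\begin{lem}\label{lemFG}
The group of coinvariants $C(\PP,\Z)_\G$ is finitely generated.
\end{lem}

\begin{proof}
The functions $n_M=\log_Q\|\cdot\|_M$ generate an extension $\mathcal N$ of $\Z$ by $C(\PP,\Z)$. As $H_1(\G,\Z)$ is finite, it suffices to show that $\mathcal N$ is a finitely generated $\G$-module. We have the relations $n_{\pi M}=n_M+1$ and $\square n=0$.

The pair $(L,M)$ defines a vector bundle on the curve of $F$; let $\sigma$ be its slope. For an $F$-subspace $W\subset V$, let $h_M(W)$ be the degree of the corresponding subbundle minus $\sigma\dim W$. Put $h(M)=\max_Wh_M(W)\in\frac1r\Z_{\geq0}$ and $d=\deg\infty$. By reduction theory \cite{Harder}, the lattices with $h(M)\leq rd$ form finitely many $\G\Fi^\times$-orbits.

Suppose $h(M)>rd$. Then the extreme Harder--Narasimhan slopes both differ from $\sigma$ by more than $d$. Let $W_1\subset W_2$ be the first nonzero and the last proper step of the Harder--Narasimhan filtration. Comparing $W$ with $W+W_1$ and with $W\cap W_2$ gives $h_M(W)<h(M)-d$, unless $W_1\subset W\subset W_2$.

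Choose a basis $e_1,\dots,e_r$ of $M$ with $e_1\in W_1\otimes\Fi$ and $W_2\subset\sum_{i<r}\Fi e_i$. Form $M^-$ by replacing $e_1$ with $\pi e_1$, and $M^+$ by replacing $e_r$ with $\pi^{-1}e_r$. On passing from $M$ to any other lattice of this diamond, each $h_M(W)$ increases by at most $d$. If $W_1\subset W\subset W_2$, it strictly decreases: by $d(1-\dim W/r)$ for $M^-$, by $d\dim W/r$ for $M^+$, and by $d$ for the other intermediate lattices. So $\square n=0$ expresses $n_M$ through lattices with smaller $h$.
\end{proof}

\subsection{Algebraic divisors have torsion classes}
The group $G=\PGL_r(\Fi)$ acts transitively on the homothety classes of lattices, and on those of diamonds. The sets of $\G$-orbits are countable. They carry finite measures induced by Haar measure, for which every point has positive mass.

\begin{lem}\label{lemL1}
Let $f\in\cO(\Omega)$ be an equation of an effective algebraic divisor $D$ on $Y_\G$. Then $\square\vp_f$ is $\G$-invariant and integrable.
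\end{lem}

\begin{proof}
Invariance holds because $\gamma f/f$ is a unit. Put $\Lambda_f(M)=\sum_W\lambda_W(f;M)$. By \eqref{eqSq} and Lemma \ref{lemPos}, it suffices to show that $\Lambda_f$ is integrable.

Fix a nonconstant $a\in A$. The coefficients of $\phi_a$, where $\phi$ is the Drinfeld module of $z(L)$, define a quasi-finite map from $Y_\G$ to a weighted projective space. So some isobaric polynomial $g$ in these coefficients is nonzero on $\widetilde\Omega$ and divisible by $f$. Then $0\leq\Lambda_f\leq\Lambda_g$.

Let $d$ be the degree of $g$ as a function of $z$, and put $m(M)=\min_{0\neq x\in L}\log_Q\|x\|_M$. For an $A$-lattice $\Lambda\subset\Ci$, the product formula gives $|\exp_\Lambda(t)|\geq\mathrm{dist}(t,\Lambda)$. So if $|z(\cdot)|=\|\cdot\|_M$, the nonzero roots of $\phi_a$ have absolute value at least $Q^{m(M)}/|a|$. It follows that
$$\psi=\vp_g-d\cdot m$$
is bounded above. It is also invariant under $\G$ and under homotheties.

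We can write $\Lambda_g=\cL\vp_g+\mathrm{const}$, where
$$\cL\vp(M)=\sum_Wc_W\big(\vp(M_W)-\vp(M)\big)$$
and $c_W\geq0$ depends only on $\dim W$. Since $\cL m$ is bounded, $\cL\psi=\Lambda_g+O(1)$. In particular $\cL\psi\geq-C$ for some $C>0$. The bounded functions $\psi_n=\max(\psi,-n)$ also satisfy $\cL\psi_n\geq-C$, and $\int\cL\psi_n=0$ by invariance of Haar measure. By Fatou's lemma $\cL\psi$ is integrable, and so is $\Lambda_g$.
\end{proof}

\begin{prop}\label{propTors}
The image of $\mathrm{cl}$ is finite.
\end{prop}

\begin{proof}
The kernel of $H^1(\G,\cD(\PP,\Z))\to H^1(\G,\cD(\PP,\R))$ is the cokernel of
$$\Hom(C(\PP,\Z)_\G,\R)\longrightarrow\Hom(C(\PP,\Z)_\G,\R/\Z),$$
which is finite by Lemma \ref{lemFG}. Let $f$ be as in Lemma \ref{lemL1}. It suffices to find a real function $\vp$ on homothety classes of lattices such that
\begin{equation}\label{eqGoal}
\square\vp=0,\qquad\vp_f-\vp\text{ is }\G\text{-invariant},
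\end{equation}
for then $\mu_{\gamma f/f}=\gamma\,d\vp-d\vp$. All functions below are invariant under homotheties.

\emph{Step 1: passage to the dual space.} A \emph{split box} is a box in the dual space $\Vi^*$ together with one of its partitions \eqref{eqPart}. For a function $\beta$ on boxes in $\Vi^*$, define $\delta\beta$ on a split box as the value of $\beta$ on the box minus its mean value on the $Q$ parts. Write $M^\vee$ for the dual lattice. For $M\subset M_1$ of index $Q$ put
$$\beta_\vp(M^\vee-M_1^\vee)=\frac{Q\vp(M)-\vp(M_1)}{Q-1}.$$
Then $(Q-1)\delta\beta_\vp=-\square\vp$. The map $\vp\mapsto\beta_\vp$ is injective, since $\beta_\vp=0$ implies $\vp(\pi^{-1}M)=Q^r\vp(M)$.

Every $\beta$ with $\delta\beta=0$ has the form $\beta_\vp$. Indeed, by Lemma \ref{lemBox}, $\nu(B)=\vol(B)\beta(B)$ defines a measure, which scales under homotheties like Haar measure. Put $\nu(N)=\sum_{j\geq0}\nu(\pi^jN-\pi^{j+1}N)$ and $\vp(M)=\nu(M^\vee)/\vol(M^\vee)$.

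Let $\beta=\beta_{\vp_f}$, and let $\mathcal I$ be the image under $\delta$ of the $\G$-invariant functions on boxes. By what we have just shown, \eqref{eqGoal} will follow from $\delta\beta\in\mathcal I$.

\emph{Step 2: two properties of $\mathcal I$.} On invariant functions, $\delta$ is the transpose of a linear map between the vector spaces freely generated by the $\G$-orbits. So $\mathcal I$ is the annihilator of the kernel of that map, and it is closed under pointwise limits.

It also contains the constants. Let $u\in\mathcal G^\G$ have degree $d\neq0$; the leading coefficient of $\phi_a$ will do. Then $\vp_u+\frac dr\log_Q\vol$ is invariant under $\G$ and under homotheties, and $\square$ sends it to the constant $d(Q-1)/r$.

\emph{Step 3: averaging.} A box $N-N_1$ is the disjoint union of $Q^{r-1}$ boxes $\Oi^\times x+\pi N$. A splitting of it, given by $N^-\subset N_1$, induces the splitting of $\Oi^\times x+\pi N$ given by $\pi(\Oi x+N^-)$. Let $U$ denote the mean over these smaller boxes, or smaller split boxes. In a chart of Lemma \ref{lemBox}, a coset of a lattice $E$ split by $E^-\subset E$ is cut into the cosets of $\pi E$ split by $\pi E^-$. Hence $\delta U=U\delta$, and $U$ is the identity on $\ker\delta$.

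Since $\gamma\beta-\beta\in\ker\delta$, the function $\beta-U^n\beta$ is $\G$-invariant. Therefore
\begin{equation}\label{eqAvg}
\delta\beta-U^n\delta\beta\in\mathcal I\qquad(n\geq0).
\end{equation}

The homothety classes of split boxes form a homogeneous space $G/J$ with $J$ compact and open. In a suitable basis, $U\psi(g)=\int_J\psi(gjb)\,dj$, where $b=\mathrm{diag}(1,\pi,\dots,\pi)$. So $U$ is a contraction on $L^1$ and on $L^2$ of $\G\backslash G/J$. If $U\psi=\psi$ in $L^2$, then equality of norms forces $\psi$ to be right invariant under $b$. The group generated by $J$ and $b$ contains two opposite unipotent radicals and has every determinant, so it is $G$. Thus $\psi$ is constant.

By the mean ergodic theorem and the density of $L^2$ in $L^1$, the Ces\`aro means of $U^n\psi$ converge in $L^1$ to a constant, for every integrable $\psi$. They therefore converge pointwise. Lemma \ref{lemL1} allows us to take $\psi=\delta\beta$. Now \eqref{eqAvg} and Step 2 give $\delta\beta\in\mathcal I$.
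\end{proof}

For $u\in V-L$ put $e_u(z)=\exp_{z(L)}(z(u))$. This is an element of $\mathcal G$ of degree one, invariant under $\G(\fn)$ if $\fn u\subset L$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose $\mathrm{cl}(D)=0$. By \eqref{eqGek}, $D$ has a homogeneous equation $f$ on $\widetilde\Omega$ with $f(\gamma z)=\chi(\gamma)f(z)$ for a character $\chi$ of $\G$. By Lemma \ref{lemAlg}, the class of $D$ is determined by $\chi$ and by the degree of $f$ modulo the degrees occurring in $\mathcal G^\G$. So $\mathrm{cl}$ has finite kernel, and $\Cl(Y_\G)$ is finite by Proposition \ref{propTors}. Hence $\Cl(X_\G)$ is finitely generated.

Let $\G=\G(\fn)$. Then $\mathrm{cl}$ is injective, by \eqref{eqNoChar} and the existence of $e_u$. The composite of $\cD(\PP,\Z)\subset\cD(\bS,\Z)$ with the pushforward to $\PP$ is multiplication by $Q-1$. So Theorem \ref{thmLift} shows that $Q-1$ annihilates $\Cl(Y_\G)$.

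Nonzero linear forms on $V$ are classified up to $\G(\fn)$ by their content and congruence class, as in Lemma \ref{lemContent}. So the number $h$ of cusps is the number in Lemma \ref{lemFree}(3). By Theorem \ref{thmLift}(1), the injectivity of $\Phi\mapsto\mu_\Phi$ on $\cU$, and \eqref{eqNoChar}, the group $\mathcal G^\G/\Ci^\times$ has rank $h$. By Lemma \ref{lemAlg}, $\cO(Y_\G)^\times/\Ci^\times$ has rank $h-1$. Thus $\Cl(X_\G)$ has rank one.

For general $\G\supset\G(\fn)$, pullback embeds $\Cl(X_\G)\otimes\Q$ in $\Cl(X_{\G(\fn)})\otimes\Q$, and an ample class is nonzero there.
\end{proof}

\section{Hecke congruence subgroups}\label{sHecke}

From now on $A=\F_q[T]$, $\pi=1/T$, $L=A^r$, and $\G=\G_0^r(\fn)$ with $\deg\fn\geq1$. We write $X=X_\G$ and $Y=Y_\G$, and identify ideals with their monic generators. Here $Q=q$ and $Z=\F_q^\times$.

\subsection{Forms with character}
A \emph{form} of weight $k$ and character $\chi$ is a nonzero meromorphic function $f$ on $\widetilde\Omega$, homogeneous of degree $-k$, such that $f(\gamma z)=\chi(\gamma)f(z)$ and the divisor of $f$ on $Y$ is algebraic. By \eqref{eqNoChar} and Lemma \ref{lemAlg}, forms are algebraic. If $\chi=1$, then $q-1$ divides $k$, and $f/g_1^{k/(q-1)}$ is a rational function on $X$. Passing to a power, we attach to every form a $\Q$-divisor $\dv f$ on $X$, with $\dv g_1=\omega$. Put
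$$\partial f=\dv f-\frac k{q-1}\,\omega .$$
The principal divisors are exactly the $\partial f$ with $\chi=1$.

The map $\gamma\mapsto(\det\gamma,\gamma_{11})$ from $\G/\G(\fn)$ to $\F_q^\times\times(A/\fn)^\times$ is onto. Its kernel is generated by elementary matrices, which have order $p$. For each prime $\fp\mid\fn$ choose an $\F_q$-embedding $\iota_\fp:A/\fp\to\Ci$, and put
$$\chi_\fp(\gamma)=\iota_\fp(\gamma_{11})^{-1},\qquad n_\fp=\frac{|\fp|-1}{q-1}.$$
Then $\Hom(\G,\Ci^\times)$ is the direct product of the cyclic groups generated by $\det$ and the $\chi_\fp$.

For a $\G$-stable lattice $L'\supset L$, choose an $\F_q$-basis $u_1,\dots,u_m$ of $L'/L$, and let $W_{L'}$ be the inverse of the Moore determinant $\det(e_{u_i}^{q^{j-1}})$. Up to a constant, $W_{L'}$ is the product of the $e_u^{-1}$ over $u\in(L'/L-0)/\F_q^\times$. It is an invertible form of weight $([L':L]-1)/(q-1)$ and character $\det_{\F_q}(\gamma\mid L'/L)^{-1}$. The product expansion of the exponential shows that its measure, viewed on $\bS$, is $\mu_\Phi$ with
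\begin{equation}\label{eqW}
\Phi=[L':L]\one_L-\one_{L'}.
\end{equation}
For $\fd\mid\fn$ put $L_\fd=A\oplus\fd^{-1}A^{r-1}$, and let
$$H=W_{T^{-1}L},\qquad G_\fd=W_{L_\fd}.$$
Up to constants, these are the forms with the same names in \cite{PW}, and $H^{q-1}$ is $\Delta=g_r$. The character of $H$ is $\det^{-1}$. That of $G_\fd$ is $\prod_\fp(\det^{\deg\fp}\chi_\fp^{n_\fp})^{-\ord_\fp\fd}$.

\begin{prop}\label{propForms}\hfill
\begin{enumerate}
\item Every divisor on $Y$ is the divisor of a form.
\item The invertible forms are the constant multiples of the products $H^a\prod_{1\neq\fd\mid\fn}G_\fd^{a_\fd}$. Their characters make up $\Hom(\G,\F_q^\times)$. The character is trivial if and only if $q-1$ divides $a$ and $\prod\fd^{a_\fd}$ is a $(q-1)$-th power in $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\G^1=\G\cap\SL_r(A)$, with closure $\prod K_\fp$, and let $e=\ord_\fp\fn$. Since $r-1\geq2$, the $K_\fp$-orbits of primitive vectors are classified by $\min(e,\ord_\fp x_1)$. It follows that $\cS_r^{\G^1}$ is spanned by the characteristic functions of the lattices $tL_\fd$, $t\in F_+$. These functions are invariant under $\G$ and under $Z$.

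By Theorem \ref{thmLift}(2) for $\G^1$, every element of $\cD(\PP,\frac1\ell\Z/\Z)^\G$ therefore lifts to $\cD(\PP,\Q)^\G$. So $H^1(\G,\cD(\PP,\Z))$ is torsion-free, and $\mathrm{cl}=0$ by Proposition \ref{propTors}. With \eqref{eqGek}, this proves (1).

By Theorem \ref{thmLift}(1), the measure of an invertible form comes from an integral combination of the $\one_{L_\fd}$ whose density is divisible by $q^r-1$. By \eqref{eqW}, after dividing by powers of the $G_\fd$ we are left with a multiple of $(q^r-1)\one_L$, which corresponds to a power of $H$. The remaining statements follow from the formulas for the characters.
\end{proof}

\subsection{Orders at the cusps}
The $\G$-orbit of a primitive column vector $\xi$ is determined by $\fa=\gcd(\xi_2,\dots,\xi_r,\fn)$, again because $r\geq3$. So there is one cusp $c_\fa$ for each $\fa\mid\fn$, attached to the kernel of the linear form $\xi=(1,\fa,0,\dots,0)^t$. Put
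$$e_\fa=\frac{|\fn|}{|(\fa^2,\fn)|}\cdot
\begin{cases}1&\text{if }(\fa,\fn/\fa)=1,\\ q-1&\text{otherwise.}\end{cases}$$

We recall the local description of the boundary from \cite{Kapranov}, \cite{BBP}, \cite{GekVII}. For an $A$-lattice $L'$ put $L'_\xi=L'\cap\ker\xi$, write $L'=Ax\oplus L'_\xi$, and let $t_{L'}=\exp_{z(L'_\xi)}(z(x))^{-1}$. The discriminant $\Delta_{L'}$ of $z(L')$ has an expansion in $t_{L'}$ of order exactly $q-1$. The corresponding cusp of $X_{\G(\fn)}$ is birational to the modular variety of level $\fn$ for $L_\xi$. Along it, $t_L$ has order $|\fn|^{r-1}$, and $e_u$ has order zero for $u\in\fn^{-1}L_\xi-L_\xi$.

The covering $X_{\G(\fn)}\to X_0^r(1)$ is Galois. By this description, its inertia group $I_\fa$ at the cusp consists of the maps
\begin{equation}\label{eqInertia}
x\longmapsto x+\xi(x)v,\qquad v\in(A/\fn)^r,\quad 1+v_1+\fa v_2\in\F_q^\times .
\end{equation}
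Its order $(q-1)|\fn|^{r-1}$ equals the order of $\Delta$, which is the ramification index. So the residue extension is separable.

\begin{lem}\label{lemOrd}
Every cusp of $X$ is fixed by $\mathrm{Aut}(\Ci/F)$, and
\begin{align*}
(q-1)\,\partial H&=\sum_{\fa\mid\fn}e_\fa c_\fa-\frac{q^r-1}{q-1}\,\omega,\\
(q-1)\,\partial G_\fd&=\sum_{\fa\mid\fn}e_\fa\frac{|\fd|^r-|(\fa,\fd)|^r}{(q^r-1)|\fd|}\,c_\fa-\frac{|\fd|^{r-1}-1}{q-1}\,\omega .
\end{align*}
\end{lem}

\begin{proof}
The map \eqref{eqInertia} lies in the image of $\G$ if and only if $\fa v_1=0$. There are $|(\fa^2,\fn)|\,|\fn|^{r-2}$ such maps of determinant $1$. The other determinants all occur if $(\fa,\fn/\fa)=1$, and none of them occurs otherwise. So these maps have index $e_\fa$ in $I_\fa$, and $\ord_{c_\fa}\Delta=e_\fa$.

Let $L'\supset L=Ax\oplus L_\xi$. The function $\exp_{z(L'_\xi)}(z(x))$ is a polynomial of degree $[L'_\xi:L_\xi]$ in $t_L^{-1}$. It is also a polynomial of degree $[\xi(L'):\xi(L)]^{r-1}$ in $t_{L'}^{-1}$. Hence
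$$\frac{\ord_{c_\fa}\Delta_{L_\fd}}{\ord_{c_\fa}\Delta}=\frac{[L_\fd:L]}{[\xi(L_\fd):\xi(L)]^r}=\frac{|(\fa,\fd)|^r}{|\fd|}.$$
By \eqref{eqW}, $G_\fd^{(q-1)(q^r-1)}$ is a constant multiple of $\Delta^{|\fd|^{r-1}}/\Delta_{L_\fd}$. This gives the formulas. Finally, the forms $\Delta_{L_\fd}$ are defined over $F$, and the displayed ratios determine $\fa$.
\end{proof}

\subsection{The class group}
By Hilbert's Theorem 90 there is a form $f_\fp$ of weight one and character $\chi_\fp$. Put
$$D_\fp=\dv f_\fp-\frac1{q-1}\sum_{\fp\mid\fa}e_\fa c_\fa .$$
This divisor has integer coefficients. Indeed, on the maps \eqref{eqInertia} with $\fa v_1=0$, the character $\chi_\fp$ equals $\det^{-1}$ if $\fp\mid\fa$, and is trivial otherwise. Multiply $f_\fp/H$ in the first case, and $f_\fp$ in the second, by a power of a form $e_u$ with $u\in\fn^{-1}L_\xi-L_\xi$, so as to reach weight zero. The result is a rational function on $X_{\G(\fn)}$ fixed by the inertia group over $c_\fa$. Its order is therefore divisible by the ramification index.

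\begin{thm}\label{thmPres}
The group $\Cl(X)$ is generated by $\omega$, the $c_\fa$ for $\fa\mid\fn$, and the $D_\fp$ for primes $\fp\mid\fn$. With $\partial H$ and $\partial G_\fd$ as in Lemma \ref{lemOrd}, the following is a complete set of relations:
\begin{enumerate}
\item[(a)] $(q-1)\,\partial H=0$;
\item[(b)] $\sum_{1\neq\fd\mid\fn}a_\fd\,\partial G_\fd=0$, whenever $\prod\fd^{a_\fd}$ is a $(q-1)$-th power;
\item[(c)] $\displaystyle n_\fp D_\fp=\frac{n_\fp}{q-1}\Big(\omega-\sum_{\fp\mid\fa}e_\fa c_\fa\Big)-\partial G_\fp+\deg(\fp)\,\partial H$.
\end{enumerate}
Each relation has integer coefficients once its terms are collected. The subgroup $\Cl^\rat(X)$ is generated by $\omega$ and the $c_\fa$, subject to \emph{(a)} and \emph{(b)}.
\end{thm}

\begin{proof}
Let $R$ be the subgroup generated by $\omega$ and the cusps. By Proposition \ref{propForms}, taking the character of an equation on $Y$ defines a homomorphism
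$$\Cl(X)\longrightarrow\Hom(\G,\Ci^\times)/\Hom(\G,\F_q^\times)=\bigoplus_{\fp\mid\fn}(\Z/n_\fp\Z)\,\chi_\fp .$$
Its kernel is $R$, and it sends $D_\fp$ to $\chi_\fp$. The relations between $\omega$ and the cusps are the $\partial u$ for invertible forms $u$ of trivial character. By Proposition \ref{propForms}(2), they are generated by (a) and (b). Relation (c) is $\partial(f_\fp^{n_\fp}G_\fp H^{-\deg\fp})=0$, and this form has trivial character. This proves the presentation.

By Lemma \ref{lemOrd}, $R\subset\Cl^\rat(X)$. Conversely, let $D$ have rational class. Write $D=\dv f+E$, where $f$ is a form and $E$ is a $\Q$-divisor supported on the cusps. Multiplying $f$ by a power of $H$, we may assume that its character $\chi$ is a character of $\gamma_{11}\in(A/\fn)^\times$.

Then $f$ is an eigenfunction for $(A/\fn)^\times$ on the variety of pairs consisting of a Drinfeld module $\phi$ and a surjection $\phi[\fn]\to A/\fn$. This variety and the action are defined over $F$. So for $\sigma\in\mathrm{Aut}(\Ci/F)$, the form $\sigma f$ has character $\sigma\circ\chi$. We have
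$$\dv(\sigma f/f)=\sigma D-D=\dv g$$
for some rational function $g$ on $X$. The form $\sigma f/(fg)$ has weight zero and divisor zero, so it is constant. Hence $\sigma\circ\chi=\chi$ for all $\sigma$. Thus $\chi$ has values in $\F_q^\times$, and the class of $D$ lies in $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (1) was obtained in the preceding proof.

(2) The invertible forms $\Delta$ and $G_\fp^{q-1}$ have trivial character. Their weights $q^r-1$ and $|\fp|^{r-1}-1$, for $\fp\mid\fn$, have greatest common divisor $q^\kappa-1$. So $w\omega$ is cuspidal.

Next, $\F_{q^\kappa}[T]$ acts on the Drinfeld module $\phi_T=T+\tau^r$, and there is a surjection of $A$-algebras $\F_{q^\kappa}[T]\to A/\fn$. So $\phi[\fn]$ has an $\F_{q^\kappa}$-stable submodule with quotient $A/\fn$. This gives $z\in\widetilde\Omega$ and $\gamma\in\G$ with $\gamma z=\zeta z$, where $\zeta$ has order $q^\kappa-1$.

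If $j\omega$ is Cartier at the image of $z$, then some form of weight $j(q-1)$ and trivial character is holomorphic and nonzero at $z$. This forces $\zeta^{j(q-1)}=1$, that is, $w\mid j$. Together with (1), this proves (2). It also shows that $\Cl^\rat(X)$ modulo the cuspidal classes is $(\Z/w\Z)\,\omega$.

(3) Define the degree of an effective divisor on $X$ as the weight of the isobaric polynomial in $g_1,\dots,g_r$ that cuts out its pushforward to $X_0^r(1)$. This extends to a nonzero homomorphism $\Cl(X)\to\Z$. By Theorem \ref{thmA}, its kernel is the torsion subgroup.

Every cusp has degree divisible by $q^r-1$. The cusp $c_\fn$ has degree exactly $q^r-1$, since $\G$ contains the stabilizer in $\GL_r(A)$ of the hyperplane $x_1=0$. Moreover $\deg\omega=(q-1)I$, where
$$I=[\GL_r(A):\G]=\prod_{\fp\mid\fn}|\fp|^{(r-1)(\ord_\fp\fn-1)}\,\frac{|\fp|^r-1}{|\fp|-1}.$$
Put $m=(q^r-1)/(q-1)$. Then
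$$\cT^r(\fn)/\cC^r(\fn)\cong\{j\in\Z/w\Z: m\mid jI\}.$$
Here $m\mid wI$, because $w\omega$ is cuspidal. So this group is cyclic of order $\gcd(w,wI/m)$.

Let $\ell$ be a prime dividing $w$. Then $q^\kappa\equiv1\pmod\ell$, and $q^\kappa\equiv1\pmod4$ if $\ell=2$. Hence $\ord_\ell\frac{x^n-1}{x-1}=\ord_\ell n$ for every power $x>1$ of $q^\kappa$. This gives $\ord_\ell I=s\ord_\ell r$ and $\ord_\ell(m/w)=\ord_\ell(r/\kappa)$. Therefore $\gcd(w,wI/m)=\gcd(w,\kappa r^{s-1})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
For $\fn=\fp$, relations (a) and (b) read
$$\frac{q^r-1}{q-1}\,\omega=|\fp|\,c_1+c_\fp,\qquad
\frac{|\fp|^{r-1}-1}{q-1}\,\omega=\frac{|\fp|^r-1}{q^r-1}\,c_1 .$$
Eliminating $c_\fp$ leaves two generators and one relation, so $\cT^r(\fp)$ is cyclic. Eliminating $\omega$ instead shows that the relations between the two cusps are generated by
$$\frac{|\fp|-1}{q^\kappa-1}\Big(c_1-\frac{|\fp|^{r-1}-1}{|\fp|-1}\,c_\fp\Big)=0 .$$
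The divisor in parentheses is primitive in $\Z c_1\oplus\Z c_\fp$. So it generates $\cC^r(\fp)$ and has order $(|\fp|-1)/(q^\kappa-1)$. The order of $\cT^r(\fp)$ follows from Theorem \ref{thmB}(3).
\end{proof}

\end{document}
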